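# Casimir energy and the superconducting transition in cavities of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sign and the largest possible value of the Casimir contribution to the condensation energy of an s-wave superconductor. Spatial dispersion and gauge invariance are retained, and the shapes of the sample and the cavity are arbitrary. We show that the difference between the superconducting and normal responses at imaginary frequency is a sum of squares, for any non-magnetic disorder. Hence no passive non-magnetic cavity lowers the critical field or the critical temperature, and none does better than an ideal mirror enclosing the same region. For a film we obtain an explicit ceiling that holds for every resonator, patterned or not. We also show that local response strongly overestimates the TE zero mode.

## 1. Introduction

Casimir forces are now measured with good precision, but the energy from which they derive is harder to reach. Bimonte, Calloni, Esposito and Rosa proposed to detect it through the critical field of a superconducting film placed between two metal plates [1, 2]. They evaluated Lifshitz theory numerically with a local conductivity. In the cases computed, the Casimir term favoured superconductivity, grew as the plates were brought closer or made more reflecting, and depended strongly on the TE zero mode. The local BCS response at imaginary frequencies was later studied in detail, and found to exceed the Drude response [3, 4].

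The question has returned with experiments on superconductors in terahertz resonators [5, 6] and with the programme of Casimir control [7, 8]. Here even the sign is in dispute. Jiang [9] derived from a single-mode Ginzburg–Landau model a no-go theorem, according to which a passive cavity lowers $T_c$. Lindel, Curtis, Faist and Demler [10] found an increase for a lumped circuit coupled to a sample with local conductivity.

These calculations concern particular cavities, and none uses the non-local BCS response. Locality is doubtful already in [1]. The relaxation time used there corresponds to a mean free path of about one micron, while the fields vary over tens of nanometres.

In this paper we remove both restrictions. We keep the two approximations underlying [1], namely Gaussian field fluctuations and quasiclassical BCS theory with a uniform gap. Section 2 states the model, and Sec. 3 derives the identity on which everything rests. Section 4 obtains the sign, the monotonicity and the bounds. Section 5 treats the TE zero mode, and Sec. 6 discusses the results.

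## 2. The Casimir effect for a superconductor in an arbitrary cavity

We use Gaussian units with $\hbar=k_B=1$, and $0<T<T_c$. A sample of volume $V$ is surrounded by bodies with which it exchanges no electrons. Let $F^{(C)}_{n/s}$ be the Casimir free energy in its normal and superconducting states, measured from a reference environment such as empty space. As in [1], the thermodynamic critical field obeys

$$
\frac{VH_c^2}{8\pi}=\mathcal E_{\rm cond}+\Delta F,\qquad \Delta F=F_n^{(C)}-F_s^{(C)} .\tag{1}
$$

Let $\Delta(T)$ be the gap and $\mathcal N$ the total density of states per spin. The quadratic term of the Landau free energy is $\mathcal N\Delta^2\ln(T/T_c)$. To first order in $\Delta F$, and near $T_c$, the observable shifts are therefore

$$
\frac{\delta T_c}{T_c}=\lim_{T\uparrow T_c}\chi,\qquad \frac{\delta H_c}{H_c}\simeq\frac{\chi}{1-T/T_c},\qquad \chi:=\frac{\Delta F}{\mathcal N\Delta^2}.\tag{2}
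$$

At each Matsubara frequency $\zeta=2\pi lT$, the environment defines a quadratic form in the Euclidean potentials $A=(A_0,\mathbf A)$:

$$
\langle A,MA\rangle=\frac1{4\pi}\int d^3r\,\big[\epsilon(\mathbf r,i|\zeta|)\,|\mathbf E|^2+|\mathbf B|^2\big].\tag{3}
$$

Passive media have $\epsilon(i|\zeta|)\ge1$, by the Kramers–Kronig relation. At $l=0$, a medium with $\lim_{\zeta\to0}\zeta^2\epsilon>0$ also adds a non-negative London term. We write $M^0$ for the form of the reference environment.

The electrons of the sample add a gauge-invariant form $K_n$ or $K_s$. Gaussian integration over the field, in any fixed gauge, gives the general Lifshitz formula [11]:

$$
\Delta F=\frac T2\sum_l\big[\phi_l(M^0)-\phi_l(M)\big],\qquad \phi_l(M)=\ln\frac{\det(M+K_s)}{\det(M+K_n)} .\tag{4}
$$

Determinants are taken with a cut-off on the field modes. The inequalities below are independent of the cut-off and survive its removal.

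We describe the sample by the method of exact eigenstates [12, 13], under two hypotheses.

**(H1)** The one-electron Hamiltonian $h=p^2/2m+U(\mathbf r)-E_F$ is real and spin independent. The potential $U$, which defines the shape and the disorder, is arbitrary. Pairing is due to a contact attraction, and the mean-field gap is uniform.

**(H2)** Normal-state properties are independent of energy near the Fermi level. If $\xi_j$ are the eigenvalues of $h$, and $X,Y$ are potential or current operators, then

$$
\sum_{j',j}f(\xi_{j'},\xi_j)\,X_{j'j}\overline{Y_{j'j}}=\int d\xi\int d\rho_{XY}(\eta)\,f(\xi+\eta,\xi),\tag{5}
$$

with $\rho_{XY}$ independent of $\xi$. The local density of states is likewise independent of $\xi$.

We abbreviate $d\rho_{XY}$ as $d\rho\,X\overline Y$. By (5), the integral of a squared modulus against $d\rho$ is non-negative. These hypotheses are also those of the Mattis–Bardeen formula [14] used in [1]. We make no assumption on the mean free path or on the wavelength compared with it.

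## 3. Computation of $K_s-K_n$

The field couples to the electrons through $u=eA_0$, through $a=-(e/2mc)(\mathbf p\cdot\mathbf A+\mathbf A\cdot\mathbf p)$, and through the diamagnetic term. Below, $u$ and $a$ denote the $(j',j)$ matrix elements of the Fourier component proportional to $e^{-i\zeta\tau}$.

With $\omega$ a fermionic Matsubara frequency, put

$$
\omega'=\omega+\zeta,\quad E=\sqrt{\omega^2+\Delta^2},\quad E'=\sqrt{\omega'^2+\Delta^2},\quad s^2=\eta^2+\zeta^2,
$$

and define

$$
\lambda(\eta,\zeta)=2\pi T\Delta^2\sum_\omega\Big(\frac1E+\frac1{E'}\Big)\frac1{(E+E')^2+\eta^2}>0 .\tag{6}
$$

This is the Tsuneto function at imaginary frequency, familiar from the response of clean superfluids [15].

**Theorem 1.** *Under (H1) and (H2), at every Matsubara frequency,*

$$
\tfrac12\langle A,K_nA\rangle=\int d\rho\,\frac{|\zeta a+\eta u|^2}{s^2},\tag{7}
$$

$$
\tfrac12\langle A,(K_s-K_n)A\rangle=\min_\theta\int d\rho\;\lambda\,\frac{|\eta a-\zeta u+is^2\theta|^2}{s^2}.\tag{8}
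$$

*The minimum is over functions $\theta(\mathbf r)$, which enter through their matrix elements. In particular, $K_s\ge K_n\ge0$ as operators.*

At $\zeta=\eta=0$ the integrands are read as limits $\eta\to0$.

*Proof.* First hold the order parameter fixed. In Nambu space the perturbation is $a+iu\tau_3$, and the Green function is

$$
\frac{i\omega+\xi\tau_3+\Delta\tau_1}{D},\qquad D=\omega^2+\xi^2+\Delta^2 .
$$

Primes refer to $\xi'=\xi+\eta$ and $\omega'$. Expanding the fermion determinant to second order gives the action per unit imaginary time. Apart from the diamagnetic term, it is $\sum_{j'j}T\sum_\omega B/(DD')$, where the Pauli traces yield

$$
B=|a|^2(\xi\xi'-\omega\omega'+\Delta^2)-|u|^2(\xi\xi'-\omega\omega'-\Delta^2)-2\,{\rm Re}(u\bar a)\,(\omega'\xi+\omega\xi').
$$

Introduce

$$
z=\xi+i\omega,\qquad w=z'-z=\eta+i\zeta,\qquad W=|a|^2-|u|^2+2i\,{\rm Re}(u\bar a).
$$

Then $B={\rm Re}(Wzz')+\Delta^2(|a|^2+|u|^2)$. Direct multiplication shows that

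$$
\frac zD-\frac{z'}{D'}=\frac{zz'\bar w-\Delta^2w}{DD'},\qquad |a|^2+|u|^2+{\rm Re}\frac{Ww}{\bar w}=\frac{2|\eta a-\zeta u|^2}{s^2}.
$$

Use the first identity to eliminate $zz'$ from $B$, and then apply the second. Note that $T\sum_\omega z/D=\frac12-n(\xi)$, where $n$ is the BCS occupation number of the level $\xi$. We obtain, so far without using (H2),

$$
T\sum_\omega\frac B{DD'}=[n(\xi')-n(\xi)]\,{\rm Re}\frac W{\bar w}+\frac{|\eta a-\zeta u|^2}{s^2}\;2T\sum_\omega\frac{\Delta^2}{DD'} .\tag{9}
$$

Now integrate over $\xi$ at fixed $\eta$. The difference between the superconducting and normal occupation numbers is odd and integrable in $\xi$. The first term of (9), and the diamagnetic term, are therefore the same in both states.

The first term gives $-\eta\,{\rm Re}(W/\bar w)$. By the $f$-sum rule, the diamagnetic term equals $\int d\rho\,|a|^2$. Their sum is (7), because

$$
|a|^2-\eta\,{\rm Re}(W/\bar w)=|\zeta a+\eta u|^2/s^2 .
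$$

For the second term of (9) we use

$$
\int\frac{d\xi}{DD'}=\frac{\pi(E+E')}{EE'\,[(E+E')^2+\eta^2]} .
$$

The result is the integral in (8) with $\theta=0$.

It remains to let the order parameter respond. A fluctuation of its modulus has vertex $\tau_1$. The mixed traces with $a$ and $u$ are proportional to $\Delta(\omega+\omega')/DD'$ and $\Delta(\xi+\xi')/DD'$. Both are odd under $(\xi,\omega)\leftrightarrow(-\xi',-\omega')$, which preserves $\eta$ and $\zeta$. They integrate to zero, so the modulus decouples.

The phase is absorbed by the change of variables $\psi\to e^{i\theta}\psi$ of the electron field. This replaces $u$ by $u-i\zeta\theta$ and $a$ by $a+i\eta\theta$. The combination $\zeta a+\eta u$ is unchanged, while $\eta a-\zeta u$ acquires the term $is^2\theta$.

Gaussian integration over $\theta$ produces the minimum in (8). The accompanying determinants of phase and modulus fluctuations do not depend on the environment, so they cancel from $\Delta F$. ∎

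For explicit estimates we need a bound on $\lambda$.

**Lemma.** *One has*

$$
\lambda\le\frac{4\Delta^2}{s^2}\,\Psi,\qquad \Psi={\rm Re}\,\psi\Big(\frac12+\frac{|\zeta|+i\eta}{4\pi T}\Big)-\psi\Big(\frac12\Big),\tag{10}
$$

*where $\psi$ is the digamma function. The ratio of the two sides tends to one as $\Delta\to0$. For $l\neq0$, $\Psi\le\ln(1+s/T)$.*

*Proof.* The summand in (6) decreases with $E$ and $E'$, so we may replace them by $|\omega|$ and $|\omega'|$. Take $\zeta\ge0$. The terms with $\omega\omega'<0$ contribute $2[\psi(\frac12+l)-\psi(\frac12)]/s^2$ to $\lambda/\Delta^2$. The terms with $\omega,\omega'>0$ have summand

$$
\frac1{s^2}\Big[\frac1\omega+\frac1{\omega+\zeta}-2\,{\rm Re}\frac1{\omega+(\zeta+i\eta)/2}\Big],
$$

and those with $\omega,\omega'<0$ contribute equally. Summation gives (10).

For the last claim, use the Euler–Maclaurin formula

$$
\psi(x)=\ln x-\frac1{2x}+\int_0^\infty\frac{\{t\}^2-\{t\}}{(t+x)^3}\,dt .
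$$

For ${\rm Re}\,x\ge\frac12$ the integral has modulus at most $1/(4|x|^2)\le{\rm Re}\,(1/2x)$. Hence ${\rm Re}\,\psi(x)\le\ln|x|$. Since $e^{-\psi(1/2)}<7.13$, we get $\Psi\le\ln(3.57+0.568\,s/T)$. This is at most $\ln(1+s/T)$ when $s\ge2\pi T$. ∎

## 4. Results

### 4.1 Arbitrary geometry

**Theorem 2.** *Under (H1) and (H2), the following hold for every sample and every temperature below $T_c$.*

1. *Adding passive non-magnetic matter to the reference environment gives $\Delta F\ge0$, and so $\delta H_c\ge0$ and $\delta T_c\ge0$.*
2. *$\Delta F$ is a non-decreasing functional of $\epsilon(\mathbf r,i|\zeta|)$.*
3. *Fix the environment in a region $\Omega$ containing the sample. Over all linear passive structures outside $\Omega$, including magnetic and non-local ones, the supremum of $\Delta F$ is its value for an ideal mirror on $\partial\Omega$.*

*Proof.* Put $P=K_s-K_n$ and $G_x=(M+K_n+xP)^{-1}$. Differentiating $\ln\det(M+K_n+xP)$ in $x$ turns (4) into

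$$
\Delta F=\frac T2\sum_l\int_0^1dx\;{\rm Tr}\,\big[P\,(G^0_x-G_x)\big].\tag{11}
$$

For any source $J$,

$$
\langle J,G_xJ\rangle=\sup_A\big\{2\,{\rm Re}\langle J,A\rangle-\langle A,(M+K_n+xP)A\rangle\big\}.\tag{12}
$$

Increasing $\epsilon$ increases $M$, and so decreases $G_x$. Theorem 1 gives $P\ge0$, and the trace of a product of two non-negative operators is non-negative. This proves 1 and 2.

An ideal mirror restricts the supremum in (12) to fields that vanish outside $\Omega$. On these fields all the competing forms $M$ agree. The mirror therefore has the smallest $G_x$ and the largest $\Delta F$. It is the limit of a plasma-model exterior with increasing plasma frequency, which proves 3. ∎

Operator ordering has been used before to fix the sign and stability of Casimir forces [16]. What makes it applicable here is the inequality $P\ge0$, which includes the longitudinal channel.

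For thick plates separated from the film by empty gaps, statement 2 proves that $\Delta F$ grows as $L$ decreases and as the plasma frequency of the plates increases. Both trends were observed numerically in [1].

### 4.2 A film between plates

We now treat the film as a two-dimensional sheet at $z=0$. It has a circular Fermi line, Fermi velocity $v$, density of states $N$ per spin and unit area, isotropic scattering rate $\gamma$ and mean free path $\ell=v/\gamma$. The gaps have width $L$ and constant permittivity $\epsilon_1$. As in [1], the reference is $L=\infty$.

For in-plane wave number $k$, the measures per unit area are $d\rho_{aa}=N(ev/c)^2|\mathbf A|^2d\rho_T$ for a transverse field, and $d\rho_{uu}=Ne^2|A_0|^2d\rho_L$. They are the Fourier transforms of normal-state correlation functions [13], and follow from the Boltzmann equation

$$
(y+\gamma+ivk\cos\varphi)f=f_0+\gamma\langle f\rangle_\varphi ,
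$$

with $f_0=\sin\varphi$ or $f_0=1$. Computing $\langle f_0f\rangle_\varphi$, and writing $R(y)=\sqrt{(y+\gamma)^2+v^2k^2}$, one finds

$$
\int\frac{y\,d\rho_T}{y^2+\eta^2}=\frac1{y+\gamma+R(y)},\qquad \int\frac{y\,d\rho_L}{y^2+\eta^2}=\frac1{R(y)-\gamma}.\tag{13}
$$

Thus $\rho_T$ is the semicircle density $\sqrt{1-\eta^2/v^2k^2}/(\pi vk)$ convolved with a Lorentzian of width $\gamma$. It has mass $1/2$ and density at most $1/(\pi vk)$. The measure $\rho_L$ has mass one and second moment $v^2k^2/2$.

Theorem 1 now gives

$$
K_n^{TE}=\frac{2Ne^2v^2}{c^2}\int d\rho_T\frac{\zeta^2}{s^2},\qquad P^{TE}=\frac{2Ne^2v^2}{c^2}\int d\rho_T\frac{\lambda\eta^2}{s^2},\tag{14}
$$

$$
K_n^{TM}=2Ne^2\!\int d\rho_L\frac{\eta^2}{s^2},\qquad P^{TM}=\frac{2Ne^2}{\zeta^2}\min_y\int d\rho_L\,\lambda s^2\Big(\frac{\zeta^2}{s^2}-y\Big)^2,\tag{15}
$$

with $P^{TM}=0$ at $\zeta=0$.

Put $c_1=c/\sqrt{\epsilon_1}$ and $q=\sqrt{k^2+\zeta^2/c_1^2}$. Solving Maxwell's equations off the sheet reduces $M$ to a number for each polarization:

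$$
M^{0}_{TE}=\frac q{2\pi},\qquad M^{0}_{TM}=\frac{\epsilon_1k^2}{2\pi q},\qquad M=M^0\,\frac{1+re^{-2qL}}{1-re^{-2qL}} .\tag{16}
$$

Here $r$ is the reflection coefficient of a plate, with its sign chosen so that $r=1$ for an ideal mirror. The variation of free energy per unit area is

$$
\frac{\Delta F}{\rm area}=\frac T2\sum_l\int\frac{d^2k}{(2\pi)^2}\sum_{TE,TM}\ln\frac{(M^0+K_s)(M+K_n)}{(M^0+K_n)(M+K_s)} .\tag{17}
$$

The local theory is obtained by using the $k\to0$ conductivities, and the difference is qualitative. For a ballistic film the local theory has $d\rho_T=\frac12\delta(\eta)\,d\eta$, so it predicts $\Delta F=0$ with Drude plates. In (14), by contrast, $P^{TE}>0$ for every $k>0$. The vanishing of the effect in the clean limit is an artefact of locality.

### 4.3 A ceiling for all cavities

**Theorem 3.** *Let the slab $|z|<L$ contain only the sheet and the medium $\epsilon_1$. Let the rest of space contain any linear passive structure. Put*

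$$
X=\frac{v\ln2}{TL},\qquad \Lambda=\ln\Big(1+\frac\gamma{2T}+\frac{2c_1}{TL}\Big),
$$

*and suppose that $v\le c_1$ and $\Lambda\ge1$. Then, with $\alpha=e^2/c$,*

$$
\chi\le\frac{\alpha v}c\Big[\frac2\pi\,|{\rm Li}_3(-X)|+\frac\pi2\ln\Big(1+\frac X{2\pi}\Big)\Big]+\frac{\epsilon_1(1+\Lambda)^2}{8\pi^3N^2e^2vL^2}\Big[1+(1+\Lambda)\frac L\ell\Big].\tag{18}
$$

The first term bounds the TE modes and does not depend on the disorder or on $N$. For $X\ge1$,

$$
|{\rm Li}_3(-X)|=\tfrac16\ln^3X+\tfrac{\pi^2}6\ln X+|{\rm Li}_3(-1/X)| .
$$

*Proof.* By Theorem 2 it suffices to treat ideal mirrors, for which $M=M^0\coth qL$. By (11), each logarithm in (17) is at most

$$
\frac{P\,(M-M^0)}{(M^0+K_n)(M+K_n)} .\tag{19}
$$

We shall use an elementary rearrangement inequality. If $f\ge0$ decreases on $(0,\infty)$, $0\le g\le g_0$ and $\int g=g_0d$, then $\int fg\le g_0\int_0^df$.

*TE modes.* Drop $K_n$ from (19) and use $q\ge k$. This gives

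$$
\chi_{TE}\le\frac{e^2v^2}{c^2}\int_0^\infty dk\,(1-\tanh kL)\int d\rho_T\;T\sum_l\frac{\lambda\eta^2}{\Delta^2s^2}.\tag{20}
$$

The weight $1-\tanh kL$ lies between 0 and 1 and has integral $(\ln2)/L$.

For $l=0$, equations (6) and (13), with $\sum_\omega\omega^{-2}=1/(4T^2)$, give

$$
\frac T{\Delta^2}\int d\rho_T\,\lambda=2\pi T^2\sum_\omega\frac1{E^2\,[2E+\gamma+R(2E)]}\le\frac{\pi/2}{2\pi T+\gamma+vk}.\tag{21}
$$

Rearrangement in $k$ yields the logarithmic term in the first bracket of (18).

For $l\ne0$ we apply the Lemma. The resulting summand decreases with $|\zeta|$, so the sum is bounded by an integral:

$$
T\sum_{l\ne0}\frac{\lambda\eta^2}{\Delta^2s^2}\le\frac4\pi\int_0^\infty d\zeta\,\frac{\eta^2}{s^4}\ln\Big(1+\frac sT\Big)\le\frac1{|\eta|}\ln\Big(1+\frac{4|\eta|}{\pi T}\Big).
$$

The last step is Jensen's inequality, using $\int_0^\infty\eta^2s^{-4}d\zeta=\pi/(4|\eta|)$ and $\int_0^\infty\eta^2s^{-3}d\zeta=1$.

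The right side decreases with $|\eta|$. By rearrangement, its integral against $\rho_T$ is at most

$$
\frac2{\pi vk}\int_0^{\pi vk/4}\frac{d\eta}\eta\ln\Big(1+\frac{4\eta}{\pi T}\Big)=\frac2{\pi vk}\,|{\rm Li}_2(-vk/T)| .
$$

This decreases with $k$. A further rearrangement gives the ${\rm Li}_3$ term.

*TM modes.* Take $\zeta>0$ and write

$$
R=R(\zeta),\qquad b=R-\gamma-\zeta,\qquad \Gamma=(\zeta+b)^{-1},\qquad Y=\zeta^2/s^2 .
$$

Angle brackets denote averages over $\rho_L$. From (13), its derivative in $y$, and the second moment of $\rho_L$, we find

$$
\langle Y\rangle=\zeta\Gamma,\qquad \big\langle(Y-\langle Y\rangle)^2\big\rangle=\frac{\zeta\Gamma^2b(b+\gamma)}{2R},\qquad \big\langle s^2(Y-\langle Y\rangle)^2\big\rangle=\zeta^2\Gamma^2b\Big(\frac b2+\gamma\Big).
$$

The ratio of the third quantity to the second is at most $2\zeta R$.

Choose $y=\langle Y\rangle$ in (15) and apply the Lemma. Then use Jensen's inequality for the concave function $s^2\mapsto\ln(1+s/T)$, with weight $(Y-\langle Y\rangle)^2$. Since $K_n^{TM}=2Ne^2b\Gamma$,

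$$
\frac{P^{TM}}{(K_n^{TM})^2}\le\frac{\Delta^2}{Ne^2}\,\frac{b+\gamma}{\zeta Rb}\,\ln\Big(1+\frac{\sqrt{2\zeta R}}T\Big).
$$

We have $R\ge vk$ and $v^2k^2=b(R+\gamma+\zeta)\le2bR$. Hence

$$
\frac{b+\gamma}{Rb}\le\frac{q+2/\ell}{vk^2}.
$$

Also $\zeta\le c_1q$ and $R\le\gamma+2c_1q$, so $\sqrt{2\zeta R}\le\gamma/2+2c_1q$.

Bound (19) by $P(M-M^0)/K_n^2$ and use $k\,dk=q\,dq$. At fixed $q$ the frequency sum satisfies

$$
T\sum_{0<\zeta\le c_1q}\frac1\zeta\le\frac1{2\pi}\ln\Big(1+\frac{c_1q}{\pi T}\Big).
$$

Put $t=qL$ and use $\coth t-1\le e^{-t}/t$. We obtain

$$
\chi_{TM}\le\frac{\epsilon_1}{8\pi^3N^2e^2vL^2}\int_0^\infty dt\,e^{-t}\Big(1+\frac{2L}{\ell t}\Big)\,g(t),
$$

$$
g(t)=\ln\Big(1+\frac{c_1t}{\pi TL}\Big)\ln\Big(1+\frac\gamma{2T}+\frac{2c_1t}{TL}\Big).
$$

For $t\le1$ we have $g\le\Lambda\ln[1+(e^\Lambda-1)t]\le\Lambda^2$. For $t\ge1$ we have $g\le(\Lambda+t-1)^2$. Landen's dilogarithm identity gives

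$$
\int_0^1\ln[1+(e^\Lambda-1)t]\,\frac{dt}t\le\frac{\Lambda^2}2+\frac{\pi^2}6 .
$$

It follows that $\int e^{-t}g\,dt\le(1+\Lambda)^2$, and that

$$
\int_0^\infty e^{-t}g\,\frac{dt}t\le\frac{\Lambda^3}2+\frac{\pi^2\Lambda}6+e^{-1}(\Lambda^2+2\Lambda+2)\le\frac{(1+\Lambda)^3}2
$$

for $\Lambda\ge1$. This gives the second term of (18). ∎

The leading TE coefficient cannot be lowered. Take ideal mirrors, $\gamma=0$ and $\Delta\to0$, and keep the lowest order in $1/c^2$. Then (20) is an equality.

For $|\eta|\gg T$ one has $\Psi=\ln(s/T)+O(1)$, so the frequency sum in (20) is $[\ln(|\eta|/T)+O(1)]/|\eta|$. For $|\eta|\lesssim T$ it is $O(1/T)$. For $vk\gg T$, integration against the semicircle gives $[\ln^2(vk/T)+O(\ln(vk/T))]/(\pi vk)$. Therefore

$$
\chi_{TE}=\frac{\alpha v}{c}\Big[\frac{\ln^3X}{3\pi}+O(\ln^2X)\Big],\tag{22}
$$

which matches (18). At the same order, the local theory gives growth as $1/L$.

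As an illustration, take the beryllium parameters of [1]: $T_c=0.5$ K, $L=10$ nm, thickness 5 nm and $1/\gamma=5\times10^{-13}$ s. We assume empty gaps and the free-electron values $v=2.25\times10^6$ m/s and $N=0.65\ {\rm eV^{-1}\,Å^{-2}}$. Then $X\simeq2.4\times10^3$. The first term of (18) is $3.7\times10^{-3}$ and the second is below $2\times10^{-6}$. In the sheet model, no structure at this distance can raise $T_c$ by as much as 0.4%.

## 5. Contribution of the TE zero mode

At $\zeta=0$, equation (7) depends only on $u$ and equation (8) only on $a$. The electrostatic zero mode therefore cancels from $\Delta F$ in every geometry.

Dielectrics and Drude metals leave the magnetostatic form unchanged. For them the whole $l=0$ term vanishes. The plasma prescription increases $M$, both at $l=0$ and at $l\ne0$. By Theorem 2 it never gives a smaller shift than the Drude prescription, whatever the shape of the cavity.

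Its size, however, is sensitive to spatial dispersion. For plasma-model plates with penetration depth $\lambda_p=c/\Omega_p$, the static TE coefficient is

$$
r=\big(\sqrt{1+k^2\lambda_p^2}-k\lambda_p\big)^2\ge e^{-2k\lambda_p}.
$$

Put

$$
f(k)=\frac{2re^{-2kL}}{1+re^{-2kL}},\qquad k_*=\int_0^\infty f\,dk\ge\frac{\ln2}{L+\lambda_p},\qquad x_*=\frac{vk_*}{2\pi T_c+\gamma}.
$$

Letting $\Delta\to0$ in the $l=0$ term of (17) gives

$$
\chi_0=\frac{e^2v^2}{c^2}\int_0^\infty dk\,f(k)\;2\pi T_c^2\sum_\omega\frac1{\omega^2\,[2|\omega|+\gamma+R(2|\omega|)]}.\tag{23}
$$

By (21) and rearrangement,

$$
\chi_0\le\frac\pi2\,\frac{\alpha v}c\,\ln(1+x_*).
$$

The local theory sets $k=0$ in $R$. Keeping only the terms $\omega=\pm\pi T_c$ shows that $\chi_0^{\rm loc}\ge(2/\pi)(\alpha v/c)\,x_*$. Consequently

$$
\frac{\chi_0^{\rm loc}}{\chi_0}\ge\frac{4x_*}{\pi^2\ln(1+x_*)} .\tag{24}
$$

For the parameters above, with $\Omega_p=18.9$ eV, one has $x_*>31$. The local formula then overestimates the zero mode by a factor of more than 3.6. A comparison of the Drude and plasma prescriptions in this regime should use (17) and (23).

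## 6. Conclusions and discussion

We have shown that an s-wave superconductor responds at least as strongly as its normal state to every electromagnetic field of imaginary frequency. This holds at all wavelengths, for any shape and non-magnetic disorder, and with the phase mode included. The positive shift found numerically in [1] for planar plates, and in [10] for a lumped circuit, is therefore a property of all passive non-magnetic cavities.

The same inequality explains the opposite sign in [9]. Since $P\ge0$, we have $\phi_l(M)\ge0$: field fluctuations always cost the superconducting state more free energy than the normal state. The no-go theorem compares a superconductor coupled to a mode with one coupled to no field, and in that comparison $T_c$ does fall. A sample outside a cavity, however, is already coupled to the field of free space. Passive matter reduces those fluctuations, so $T_c$ rises relative to the bare sample.

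For the TM channel, this picture connects with the known suppression of $T_c$ by Coulomb fluctuations in disordered films [17, 18] and with its reduction by screening [19]. Theorem 1 fixes the sign of that reduction at all mean free paths and wave vectors.

Theorem 2 also limits what design can achieve. No choice of resonance frequency, quality factor or patterning outperforms an ideal mirror at the same distance. A measured equilibrium shift of the wrong sign, or one that exceeds (18) in a film described by the sheet model, would require physics outside our assumptions.

Those assumptions leave out retarded or unconventional pairing, magnetic impurities, a non-uniform gap, corrections to (H2), and non-Gaussian fluctuations. In particular they exclude the vortices invoked in [10] to amplify the shift. Whether the sign theorem extends to such systems remains open.

## References

[1] Bimonte G, Calloni E, Esposito G and Rosa L 2006 *J. Phys. A* **39** 6161 (hep-th/0601179)

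[2] Bimonte G, Calloni E, Esposito G, Milano L and Rosa L 2005 *Phys. Rev. Lett.* **94** 180402; Bimonte G, Calloni E, Esposito G and Rosa L 2005 *Nucl. Phys. B* **726** 441

[3] Bimonte G, Haakh H, Henkel C and Intravaia F 2010 *J. Phys. A* **43** 145304

[4] Bimonte G 2019 *Phys. Rev. A* **99** 052507

[5] Xu H *et al* 2026 arXiv:2601.08191

[6] Zhang H *et al* 2026 arXiv:2606.19171

[7] Carlsson O, Chattopadhyay S, Curtis J B, Lindel F, Graziotto L, Faist J and Demler E 2025 arXiv:2510.05088

[8] Sánchez Martínez C J, Lindel F, García-Vidal F J and Feist J 2026 arXiv:2612.10077

[9] Jiang Q-D 2026 arXiv:2608.14784

[10] Lindel F, Curtis J B, Faist J and Demler E 2026 arXiv:2610.40222

[11] Rahi S J, Emig T, Graham N, Jaffe R L and Kardar M 2009 *Phys. Rev. D* **80** 085021

[12] Anderson P W 1959 *J. Phys. Chem. Solids* **11** 26

[13] de Gennes P G 1966 *Superconductivity of Metals and Alloys* (New York: Benjamin)

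[14] Mattis D C and Bardeen J 1958 *Phys. Rev.* **111** 412

[15] Tsuneto T 1960 *Phys. Rev.* **118** 1029; Leggett A J 1966 *Phys. Rev.* **147** 119

[16] Kenneth O and Klich I 2006 *Phys. Rev. Lett.* **97** 160401; Rahi S J, Kardar M and Emig T 2010 *Phys. Rev. Lett.* **105** 070404

[17] Finkel'stein A M 1987 *JETP Lett.* **45** 46

[18] Smith R A, Reizer M Yu and Wilkins J W 1995 *Phys. Rev. B* **51** 6470

[19] Burmistrov I S, Gornyi I V and Mirlin A D 2015 *Phys. Rev. B* **92** 014506
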